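\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Hs}{\dot{\mathrm{H}}^s}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{L}}
\newcommand{\FL}{(-\Delta)^s}
\newcommand{\dd}{\,\mathrm{d}}

\title[Integration by parts for the fractional Laplacian]{Integration by parts for the fractional Laplacian in power-weighted $\LL^p$ spaces: a short proof and the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Muratori's theorem on integration by parts for $\FL$ in $\LL^p$ spaces whose weight $\rho$ behaves like $|x|^{-\gamma}$ at infinity. A convex minimisation reduces the theorem to a Liouville property, which follows from Kato's inequality and one explicit family of test functions. The argument is the same for all $d\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$. It shows that the formulas hold exactly when $\gamma\le d+p(2s-d)_+$, and so it also settles the one-dimensional cases left open in the original paper. The self-adjointness of $\rho^{-1}\FL$ follows.
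\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $s\in(0,1)$. The fractional Laplacian of $\phi\in\D:=C_c^\infty(\R^d)$ is
\[
\FL\phi(x):=C_{d,s}\ \mathrm{p.v.}\int_{\R^d}\frac{\phi(x)-\phi(y)}{|x-y|^{d+2s}}\dd y ,
\]
with $C_{d,s}>0$ chosen so that its Fourier symbol is $|\cdot|^{2s}$. The corresponding energy is
\[
\E(v,w):=\frac{C_{d,s}}2\int_{\R^d}\int_{\R^d}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{d+2s}}\dd x\dd y ,
\]
and $\Hs$ is the completion of $\D$ for the norm $\|(-\Delta)^{s/2}\phi\|_{\LL^2}$. For $v,w\in\D$, Plancherel's theorem gives the \emph{integration-by-parts formulas}
\begin{equation}\label{parts}
\langle v,w\rangle_{\Hs}=\E(v,w)=\int(-\Delta)^{s/2}v\,(-\Delta)^{s/2}w=\int v\,\FL w=\int w\,\FL v ;
\end{equation}
see \cite[Section 3]{NPV}.

Now let $\rho$ be a measurable weight such that, for some $c,C>0$,
\begin{equation}\label{weight}
c\le|x|^{\gamma_0}\rho(x)\le C\ \text{ a.e.\ in }B_1,\qquad c\le|x|^{\gamma}\rho(x)\le C\ \text{ a.e.\ in }B_1^c .
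\end{equation}
The last two integrals in \eqref{parts} converge if $v,w\in\LL^p(\R^d;\rho\dd x)$ and their distributional fractional Laplacians lie in the dual space. It is not evident, however, that such functions have finite energy, or that the two integrals agree. The question arose in the work of Grillo, Muratori and Punzo \cite{GMP} on the fractional porous medium equation with measure data.

Muratori \cite[Theorem 1.2]{M} proved that \eqref{parts} holds in this class when $0\le\gamma_0<d$ and
\begin{equation}\label{oldrange}
0\le\gamma\le\max\big\{d,\ d-\tfrac p2(d-2s)\big\},
\end{equation}
assuming $p\ge2$ and, if $d>2s$, also $p\le2d/(d-2s)$. He also showed that it fails for $d>2s$ and $d<\gamma\le d+ps$. His proof, which is the only one known to us, begins with an approximation theorem in weighted spaces and then divides into two cases. For $\gamma\le d-\frac p2(d-2s)$ it estimates the nonlocal remainders created by cutting off $v$ and $w$. For larger $\gamma$ it represents $v$ as a Riesz potential, and then uses the Hardy--Littlewood--Sobolev inequality and the Green functions of the spectral fractional Laplacian on large balls.

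\medskip

The proof given here needs none of these tools and has no such division. Given $v$, we minimise
\[
u\mapsto\frac12\,\E(u,u)+\frac1p\int|u-v|^p\rho-\int u\,\FL v
\]
over the closure of $\D$ in the natural energy space. If $u$ is the minimiser, then $h=u-v$ solves
\begin{equation}\label{hom}
\FL h+\rho\,|h|^{p-2}h=0 .
\end{equation}
The sign of the second term lets us apply Kato's inequality, and testing that inequality with a superposition of dilates of a bump function gives $h=0$. Thus $v$ is a limit of test functions, and \eqref{parts} follows by continuity. The same superposition provides the counterexample for larger $\gamma$.

\medskip

Several of these ideas are classical. Proving self-adjointness by applying a distributional convexity inequality to the homogeneous equation is Kato's method \cite{K}; Brezis \cite{B} used that inequality to obtain uniqueness for semilinear equations on the whole space. The nonlocal inequality in Lemma \ref{kato} is well known, see \cite{CC,CS} and \cite[Section 9]{DGV}, and we prove it only for completeness. Li, Ouyang and Wang \cite{LOW} also first solve an equation in the closure of the test functions and then remove the difference by a Liouville theorem. In their setting the fractional Laplacian lies in an unweighted $\LL^p$ space and the difference is a polynomial.

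Uniqueness in weighted Lebesgue spaces for classical solutions of linear equations like \eqref{hom}, with continuous coefficients, was studied by Punzo and Valdinoci \cite{PV}; for bounded solutions see Shiozawa and Takeda \cite{ST}. Our Lemma \ref{test} is a variant of the mean-value construction of Silvestre \cite[Section 2]{S}, who modifies the fundamental solution near its pole. Superposing dilates instead, as in the usual logarithmic cut-off, gives smooth test functions in every dimension. Finally, the idea of disproving \eqref{parts} by pairing a potential with a constant comes from \cite{M}.

\subsection{Notation and basic definitions}
Functions are real-valued. Integrals and function spaces are over $\R^d$ unless otherwise indicated, and $B_r:=\{|x|<r\}$. The letter $K$ denotes positive constants that may change from line to line, but never depend on $x$ or on the radii $a$ and $R$ used below. Throughout, $p\in(1,\infty)$ and $\rho$ satisfies \eqref{weight} with
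\[
\gamma_0\in[0,d),\qquad\gamma\in[0,d+ps].
\]
In particular,
\begin{equation}\label{lower}
\rho\in\LL^1_{\rm loc}\qquad\text{and}\qquad\rho(x)\ge c\,(1+|x|)^{-\gamma}\ \text{ a.e.}
\end{equation}
We write $\LL^p_\rho:=\LL^p(\R^d;\rho\dd x)$, with norm $\|\cdot\|_{p,\rho}$. Its dual for the pairing $\int fg$ is $\LL^{p'}_{\rho'}$, where $p':=p/(p-1)$ and $\rho':=\rho^{1-p'}$. We regard a function $v$ as an element of $\Hs$ when there are $v_n\in\D$ with $v_n\to v$ in $\LL^1_{\rm loc}$ and $\E(v_n-v,v_n-v)\to0$.

\begin{den}
A function $v\in\LL^p_\rho$ belongs to $X_{p,s,\rho}$ if there is $f\in\LL^{p'}_{\rho'}$ such that $\int v\,\FL\phi=\int f\phi$ for all $\phi\in\D$. In that case we write $f=\FL v$.
\end{den}

The convergence of these integrals is checked in Section \ref{sec:kato}. We also set
\[
\sigma:=\max\{2s-d,0\},\qquad\gamma_*:=d+p\sigma ,
\]
and call $\gamma_*$ the \emph{critical} power (in \cite{M} this word refers to $d-\frac p2(d-2s)$). Since $s<d$, we have $0\le\sigma<s$, and hence $\gamma_*<d+ps$.

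\subsection{Statement of the main results}

\begin{thm}\label{main}
Let $d\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$, and let $\rho$ satisfy \eqref{weight} with $\gamma_0\in[0,d)$. If $\gamma\in[0,\gamma_*]$, then $X_{p,s,\rho}\subset\Hs$ and \eqref{parts} holds for all $v,w\in X_{p,s,\rho}$. If $\gamma\in(\gamma_*,d+ps]$, then the last equality in \eqref{parts} is false for some $v,w\in X_{p,s,\rho}$.
\end{thm}

Taking $p=2$ we recover \cite[Theorem 1.3]{M}, again with the sharp range.

\begin{thm}\label{self}
Let $\rho$ satisfy \eqref{weight} with $\gamma_0\in[0,d)$, and let $A:=\rho^{-1}\FL$ act in $\LL^2_\rho$ with domain $X_{2,s,\rho}$. If $\gamma\in[0,d+2\sigma]$, then $A$ is densely defined, nonnegative and self-adjoint. Its quadratic form is $\E$ with domain $\LL^2_\rho\cap\Hs$, and this is a Dirichlet form. The semigroup $e^{-tA}$ is Markov and induces consistent contraction semigroups on $\LL^q_\rho$ for $q\in[1,\infty]$, which are analytic for $q\in(1,\infty)$. If $\gamma\in(d+2\sigma,d+2s]$, then $A$ is not symmetric.
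\end{thm}

\begin{oss}
The upper bound in \eqref{oldrange} equals $d+p\sigma/2$, so Theorem \ref{main} contains \cite[Theorem 1.2]{M}. It also answers the question in \cite[Remark 1.4]{M}: for $d=1$ and $s\ge\frac12$ the formulas hold precisely up to $\gamma=1+p(2s-1)$, endpoint included. The affirmative parts of both theorems use no property of $\rho$ other than \eqref{lower}.
\end{oss}

\subsection{Organization of the paper}
Section \ref{sec:kato} contains elementary facts about $\FL$, including Kato's inequality. In Section \ref{sec:liouville} we construct the test functions and show that \eqref{hom} has only the zero solution. The theorems are proved in Section \ref{sec:sub} for $\gamma\le\gamma_*$ and in Section \ref{sec:super} for $\gamma>\gamma_*$.

\section{Fractional Laplacians and Kato's inequality}\label{sec:kato}

We first record the identities that allow us to move between the pointwise, distributional and energy forms of $\FL$. For $t>0$ let $\omega_t(x):=(1+|x|)^{-d-2t}$ and $\T_t:=\LL^1(\R^d;\omega_t\dd x)$. If $u\in C^2\cap\T_s$, then
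\[
\FL u(x)=\frac{C_{d,s}}2\int\frac{\delta_zu(x)}{|z|^{d+2s}}\dd z,\qquad\delta_zu(x):=2u(x)-u(x+z)-u(x-z).
\]
The integral of the absolute value is locally bounded in $x$, by Taylor's formula for $|z|\le1$ and because $u\in\T_s$ for $|z|>1$. If $\phi\in\D$ and $|x|$ is large, then $\delta_z\phi(x)=0$ for $|z|\le|x|/2$. Therefore
\begin{equation}\label{decay}
|\FL\phi(x)|\le\frac{C_{d,s}}2\int\frac{|\delta_z\phi(x)|}{|z|^{d+2s}}\dd z\le K\,\omega_s(x)\qquad\forall x\in\R^d ,
\end{equation}
where $K$ is controlled by the support and the $C^2$ norm of $\phi$. So every $u\in\T_s$ has a distributional fractional Laplacian, namely $\phi\mapsto\int u\,\FL\phi$. The same applies with $s/2$ in place of $s$.

For $u\in\T_s$ and $\phi\in\D$ we have
\begin{alignat}{2}
\int u\,\FL\phi&=\int\phi\,\FL u&\qquad&\text{if }u\in C^2,\label{sym}\\
\int u\,\FL\phi&=\E(u,\phi)&&\text{if }\E(u,u)<\infty.\label{weak}
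\end{alignat}
Indeed, \eqref{sym} follows from $\int u\,\delta_z\phi=\int\phi\,\delta_zu$ and Fubini's theorem. Identity \eqref{weak} holds by symmetry in $x$ and $y$ when the kernel is restricted to $|x-y|>\varepsilon$. One then lets $\varepsilon\to0$ by dominated convergence, using \eqref{decay} on the left and the Cauchy--Schwarz inequality on the right.

Lastly, \eqref{lower} and H\"older's inequality give $\D\subset\LL^p_\rho$, $\LL^{p'}_{\rho'}\subset\LL^1_{\rm loc}$, and
\begin{equation}\label{embed}
\omega_t\in\LL^{p'}_{\rho'}\quad\text{and}\quad\LL^p_\rho\hookrightarrow\T_t\qquad\text{whenever }\gamma<d+2pt .
\end{equation}
This always applies to $t=s$. If $\gamma\le\gamma_*$, it applies to $t=s/2$ as well.

\begin{lem}[Kato's inequality]\label{kato}
Let $F(t):=\sqrt{1+t^2}-1$. If $h\in\T_s$ and $\FL h=g\in\LL^1_{\rm loc}$ in the sense of distributions, then
\[
\int F(h)\,\FL\phi\le\int F'(h)\,g\,\phi\qquad\text{for all nonnegative }\phi\in\D .
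\]
\end{lem}

\begin{proof}
Let $h_\varepsilon$ and $g_\varepsilon$ be the standard mollifications. Then $g_\varepsilon\to g$ in $\LL^1_{\rm loc}$. Also $h_\varepsilon\to h$ in $\T_s$, because $\D$ is dense in $\T_s$ and translations by $|z|\le1$ are uniformly bounded on it. Since $\FL$ commutes with translations, $\FL h_\varepsilon=g_\varepsilon$ as distributions, and hence a.e.\ by \eqref{sym}.

By convexity, $\delta_z[F(h_\varepsilon)]\le F'(h_\varepsilon)\,\delta_zh_\varepsilon$. So \eqref{sym} gives
\[
\int F(h_\varepsilon)\,\FL\phi=\int\phi\,\FL[F(h_\varepsilon)]\le\int F'(h_\varepsilon)\,g_\varepsilon\,\phi .
\]
Let $\varepsilon\to0$ along a sequence for which $h_\varepsilon\to h$ a.e. Both sides converge to the desired limits, by \eqref{decay} and $|F'|\le1$.
\end{proof}

\section{A Liouville theorem in power-weighted $\LL^p$ spaces}\label{sec:liouville}

Let $\xi\in\D$ be radial, nonincreasing in $|x|$ and equal to $1$ on $B_1$. Our test functions are
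\begin{equation}\label{phiR}
\phi_R(x):=\int_1^R\xi(x/r)\,r^{2s-d-1}\dd r,\qquad R\ge2 .
\end{equation}
Clearly $\phi_R\in\D$. Since $\xi(x/r)\ge\xi(x)\ge0$ for $r\ge1$,
\begin{equation}\label{below}
\phi_R\ge\xi\int_1^Rr^{2s-d-1}\dd r\ge K^{-1}R^\sigma\xi .
\end{equation}

\begin{lem}\label{test}
There is a continuous function $k\not\equiv0$ with $0\le k\le K\omega_s$ such that
\[
\FL\phi_R=k-k_R,\qquad\text{where }k_R(x):=R^{-d}k(x/R).
\]
\end{lem}

\begin{proof}
The function $\psi:=\FL\xi$ is radial, bounded and continuous. By scaling, $\FL\phi_R(x)=\int_1^R\psi(x/r)\,r^{-d-1}\dd r$. Hence the identity holds with the bounded continuous function
\[
k(x):=\int_1^\infty\psi(x/r)\,r^{-d-1}\dd r .
\]
Let $a:=|x|>0$. The substitution $t=a/r$ and polar coordinates give the first equality in
\[
d\,|B_a|\,k(x)=\int_{B_a}\psi=C_{d,s}\int_{B_a}\int_{B_a^c}\frac{\xi(y)-\xi(z)}{|y-z|^{d+2s}}\dd z\dd y .
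\]
The last integrand is nonnegative, because $\xi$ is radially nonincreasing. To obtain the second equality, restrict the kernel to $|y-z|>\varepsilon$, so that the contribution of $B_a\times B_a$ vanishes by antisymmetry. Then let $\varepsilon\to0$, using \eqref{decay} and monotone convergence.

It follows that $k\ge0$. Once $B_{a/2}$ contains the support of $\xi$, the double integral is positive and at most $\|\xi\|_{\LL^1}\int_{B_{a/2}^c}|z|^{-d-2s}\dd z=Ka^{-2s}$. Thus $0<k(x)\le K|x|^{-d-2s}$ for large $|x|$.
\end{proof}

\begin{pro}\label{liouville}
Let $\gamma\le\gamma_*$. If $h\in\LL^p_\rho$ solves \eqref{hom} in the sense of distributions, then $h=0$.
\end{pro}

\begin{proof}
We have $h\in\T_s$ and $g:=-\rho|h|^{p-2}h\in\LL^{p'}_{\rho'}\subset\LL^1_{\rm loc}$. Put
\[
\mu:=-F'(h)\,g=\frac{\rho\,|h|^p}{\sqrt{1+h^2}}\ge0,\qquad M:=\int\mu\,\xi .
\]
By \eqref{below}, Lemmas \ref{kato} and \ref{test}, and $0\le F(h)\le|h|$,
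\[
K^{-1}R^\sigma M\le\int\mu\,\phi_R\le\int F(h)\,(k_R-k)\le\int|h|\,k_R\le KR^{2s}\int\frac{|h(x)|}{(R+|x|)^{d+2s}}\dd x .
\]
Now $d+2s=\frac{d+ps}p+\frac{d+p's}{p'}$ and $\int(R+|x|)^{-d-p's}\dd x=KR^{-p's}$. So H\"older's inequality yields
\begin{equation}\label{M}
M^p\le KR^{p(s-\sigma)}\int\frac{|h(x)|^p}{(R+|x|)^{d+ps}}\dd x\qquad\forall R\ge2 .
\end{equation}
We integrate this against $\mathrm{d}R/R$. Using $2(R+|x|)\ge R+1+|x|$ and substituting $R=(1+|x|)\,t$, we find
\[
\int_2^\infty\frac{R^{p(s-\sigma)}}{(R+|x|)^{d+ps}}\frac{\mathrm{d}R}R\le\frac{2^{d+ps}}{(1+|x|)^{d+p\sigma}}\int_0^\infty\frac{t^{p(s-\sigma)}}{(1+t)^{d+ps}}\frac{\mathrm{d}t}t\le K\rho(x).
\]
Here the integral in $t$ converges because $0\le\sigma<s$, and the last step uses \eqref{lower} and $\gamma\le d+p\sigma$. By \eqref{M} and Tonelli's theorem,
\[
\int_2^\infty M^p\,\frac{\mathrm{d}R}R\le K\|h\|_{p,\rho}^p<\infty ,
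\]
which forces $M=0$. As $\xi$ can be chosen equal to $1$ on an arbitrarily large ball, $\mu=0$ a.e., that is, $h=0$.
\end{proof}

\section{Subcritical and critical powers}\label{sec:sub}

The minimisation takes place in the closure $V$ of $\D$ in
\[
W:=\{u\in\LL^p_\rho:\ \E(u,u)<\infty\},\qquad\|u\|_W^2:=\|u\|_{p,\rho}^2+\E(u,u).
\]
The map $u\mapsto\big(u,\,(u(x)-u(y))|x-y|^{-d/2-s}\big)$ identifies $W$ with a subspace of $\LL^p_\rho\times\LL^2(\R^{2d})$, which is closed, as one sees by passing to a.e.\ convergent subsequences. Hence $W$ and $V$ are reflexive Banach spaces. By \eqref{embed}, $V\subset\Hs$.

\begin{proof}[Proof of Theorem \ref{main} (case $\gamma\le\gamma_*$)]
Let $v\in X_{p,s,\rho}$ and $f:=\FL v$. The functional
\[
J(u):=\frac12\,\E(u,u)+\frac1p\,\|u-v\|_{p,\rho}^p-\int fu
\]
is convex and continuous on $V$. It is coercive because $p>1$ and $|\int fu|\le\|f\|_{p',\rho'}\|u\|_{p,\rho}$. Since $V$ is reflexive, $J$ has a minimiser $u\in V$. With $h:=u-v\in\LL^p_\rho$, the Euler--Lagrange equation reads
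\[
\E(u,\phi)+\int\rho\,|h|^{p-2}h\,\phi=\int f\phi=\int v\,\FL\phi\qquad\forall\phi\in\D .
\]
By \eqref{weak}, this says that $h$ solves \eqref{hom}. Proposition \ref{liouville} gives $h=0$, so $v=u\in V$.

Given $v,w\in X_{p,s,\rho}$, we can therefore choose $v_n,w_n\in\D$ converging to $v,w$ in $W$. By \eqref{parts} for test functions, $(-\Delta)^{s/2}v_n$ is a Cauchy sequence in $\LL^2$. Its limit is the distribution $(-\Delta)^{s/2}v$, because $v_n\to v$ in $\T_{s/2}$ by \eqref{embed}. The same is true for $w_n$, so the first two equalities in \eqref{parts} pass to the limit. Finally, by \eqref{weak} and the definition of $\FL v$,
\[
\E(v,w)=\lim_{n\to\infty}\E(v,w_n)=\lim_{n\to\infty}\int w_n\,\FL v=\int w\,\FL v .
\]
Exchanging $v$ and $w$ completes \eqref{parts}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self} (case $\gamma\le d+2\sigma$)]
For $p=2$, $W$ is a Hilbert space. By \eqref{weak}, any $h\in W$ orthogonal to $\D$ solves \eqref{hom}, and so vanishes. Thus $V=W$, and since $V\subset\LL^2_\rho\cap\Hs\subset W$, all three spaces coincide.

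The form $\E$ with domain $V$ is nonnegative, closed and densely defined in $\LL^2_\rho$. The graph of its nonnegative self-adjoint operator consists of the pairs $(v,g)\in V\times\LL^2_\rho$ with $\E(v,\phi)=\int g\phi\rho$ for all $\phi\in V$, or equivalently for all $\phi\in\D$. By \eqref{weak}, this operator is the restriction of $A$ to $V\cap X_{2,s,\rho}$. We have just proved that $X_{2,s,\rho}\subset V$, so it is $A$ itself.

The truncation $u\mapsto\min\{\max\{u,0\},1\}$ maps $W$ into itself and does not increase the energy. Hence $\E$ is a Dirichlet form. The remaining assertions hold for every Dirichlet form on a $\sigma$-finite measure space: its semigroup is Markov, acts by contractions on each $\LL^q$, and is analytic there for $1<q<\infty$ \cite[Sections 1.3 and 1.4]{D}.
\end{proof}

\begin{oss}
For every $\gamma\le\gamma_*$, $\D$ is also dense in $X_{p,s,\rho}$ for the norm $\|v\|_{p,\rho}+\|\FL v\|_{p',\rho'}$; compare \cite[Remark 4.2]{M}. Indeed, by the Hahn--Banach theorem, a continuous linear functional on $X_{p,s,\rho}$ has the form $v\mapsto\int(w\,\FL v-gv)$ with $w\in\LL^p_\rho$ and $g\in\LL^{p'}_{\rho'}$. If it vanishes on $\D$, then $w\in X_{p,s,\rho}$ and $g=\FL w$. It then vanishes identically by \eqref{parts}.
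\end{oss}

\section{Supercritical powers}\label{sec:super}

Beyond $\gamma_*$, the space $X_{p,s,\rho}$ contains both the constants and a renormalised limit of the functions \eqref{phiR}. This pair violates \eqref{parts}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{self} (case $\gamma>\gamma_*$)]
As $R\to\infty$, the functions
\[
\Phi_R(x):=\phi_R(x)-\phi_R(0)=-\int_1^R\big(1-\xi(x/r)\big)\,r^{2s-d-1}\dd r
\]
decrease to a limit $\Phi$. The integrand vanishes for $r\ge|x|$, so
\[
|\Phi_R(x)|\le|\Phi(x)|\le\int_1^{1+|x|}r^{\sigma-1}\dd r\le(1+|x|)^\sigma\log(1+|x|).
\]
Since $\gamma>d+p\sigma$, the upper bounds in \eqref{weight} show that $\Phi$ and the constant $1$ belong to $\LL^p_\rho\subset\T_s$. By \eqref{sym} and Lemma \ref{test},
\[
\int\Phi_R\,\FL\phi=\int(k-k_R)\,\phi\qquad\forall\phi\in\D ,
\]
and $k_R\to0$ uniformly. Dominated convergence gives $\FL\Phi=k$, which belongs to $\LL^{p'}_{\rho'}$ by \eqref{embed}. Also $\FL1=0$. Hence $\Phi,1\in X_{p,s,\rho}$, whereas
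\[
\int1\cdot\FL\Phi=\int k>0=\int\Phi\,\FL1 .
\]
So the last equality in \eqref{parts} fails. For $p=2$ this means that $A$ is not symmetric.
\end{proof}

\end{document}
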